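# A short proof of the $C^{1,1}$ estimate for degenerate fully nonlinear equations on Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and McCleerey bounded the real Hessian of solutions of concave elliptic equations on compact Hermitian manifolds, uniformly as the equation degenerates. We give a short proof of their theorem, including its zeroth and first order bounds. We test the Hessian on a suitable affine vector field and differentiate the equation in a frame that rotates to match it. The third and fourth order terms in the two computations are then identical. No preliminary bound for the complex Hessian and no Liouville theorem is needed.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$, with Riemannian metric $g$ and Levi-Civita connection $\nabla$. Fix a smooth real $(1,1)$-form $\chi$ and write $\chi_u=\chi+i\partial\bar\partial u$.

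Let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive orthant. Let $f:\Gamma\to\mathbb R$ be smooth, symmetric and concave, with all partial derivatives $f_j>0$. For a real $(1,1)$-form $\alpha$, let $\mu(\alpha)$ be its eigenvalues with respect to $\omega$, in decreasing order. Call $\alpha$ *admissible* if $\mu(\alpha)\in\Gamma$, and then put $F(\alpha)=f(\mu(\alpha))$.

A smooth function $\underline u$ is a *$\mathcal C$-subsolution* for a right-hand side $h$ if, for every $x\in X$ and every standard basis vector $\mathbf e_j$, there is $t>0$ with
$$\mu(\chi_{\underline u}(x))+t\mathbf e_j\in\Gamma,\qquad f\big(\mu(\chi_{\underline u}(x))+t\mathbf e_j\big)>h(x).$$
This is the form of Székelyhidi's definition given in [Sz, p. 345] and adopted in [CM, Definition 2.3]. The form $\chi_{\underline u}$ need not be admissible.

**Theorem 1.** *Fix $X,\omega,\chi,\Gamma,f$, a smooth function $\underline u$, and $\sigma_0,\Lambda>0$. There is a constant $C$, depending only on these data, with the following property. Suppose that $u,h$ are smooth, $\chi_u$ is admissible,*
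$$F(\chi_u)=h,\qquad \sup_Xu=-1,\qquad |\nabla h|\le\Lambda,\qquad \nabla^2h\ge-\Lambda g,$$
*and $\underline u$ is a $\mathcal C$-subsolution for $h+2\sigma_0$. Then*
$$\sup_X|u|+\sup_X|\nabla u|+\sup_X|\nabla^2u|\le C.$$

This contains the main theorem of Chu and McCleerey [CM, Theorem 1.1], with the same meaning of $\sigma_0$. In particular, $C$ does not depend on how close $h$ comes to $\sup_{\partial\Gamma}f$. Their hypothesis on the growth of $f$ along rays is not needed.

### Previous proofs

The proof in [CM] has four stages. The first three are Székelyhidi's [Sz], re-examined to make the constants uniform.

1. A $C^0$ bound, by Błocki's use of the Alexandrov–Bakelman–Pucci (ABP) method [Bł].
2. The bound $|\partial\bar\partial u|\le C(1+\sup|\nabla u|^2)$, following Hou–Ma–Wu [HMW].
3. A gradient bound, by blow-up and a Liouville theorem extending that of Dinew–Kołodziej [DK].
4. The real Hessian bound, building on Chu–Tosatti–Weinkove [CTW].

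Stage 4 differentiates a perturbed largest eigenvalue twice and adds a second Hessian-dependent term to the test function. It then splits the third order terms according to the relative sizes of the $f_j$. This decomposition is still used in current work [GJWX].

Chu–Huang–Zhang [CHZ] proved $|\nabla^2u|\le C(1+\sup|\nabla u|^2)$ for nondegenerate equations, even on almost Hermitian manifolds, by the same kind of third order analysis.

Stage 3 has recently been simplified. For Hessian equations on Kähler manifolds, Chu–Liu [CL] replace the Liouville theorem by a modulus of continuity; see also [HZZ]. Guo–Song [GS] prove the gradient bound directly, assuming an admissible subsolution and further conditions on $f$. They combine a separate maximum principle argument with a stability estimate, which refines one of Cheng–Xu [CX] and is proved with an auxiliary Monge–Ampère equation. These results do not replace stage 4.

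### What is new

The main new ingredient is Lemma 6, whose proof rests on the elementary identity (11). It replaces stages 2 and 4 together. It uses no derivatives of eigenvalues, no second derivatives of $F$, no commutation formulas and no division into cases. Concavity enters only through one tangent plane.

For the rest, we observe that the ABP argument for the $C^0$ bound also gives equicontinuity. The gradient bound then follows from Taylor's formula.

Several ideas are borrowed. Obtaining compactness from stability follows [CX, GS], and combining continuity with a quadratic second order estimate follows [CL]. Lemma 2 is close to [GS, Lemma 2.1]. Lemma 5(a) is a one-inequality form of the subsolution dichotomy of Guan [Gu] and Székelyhidi [Sz]. Differentiating an invariant equation along infinitesimal rotations is classical in Euclidean domains: see [CNS], Krylov's quasiderivatives [Kr] and, for complex Hessian equations, [GMYZ]. Here the rotation is chosen from the gradient of the weight in the test function.

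### Facts used without proof

Besides textbook analysis and linear algebra, we use two standard facts.

**(F1)** The admissible Hermitian matrices form an open convex set, on which $F$ is smooth and concave. At $\operatorname{diag}(\mu)$ we have $dF(\alpha)=\sum_jf_j(\mu)\alpha_{jj}$. Also $\Gamma+[0,\infty)^n\subset\Gamma\subset\{\sum_j\mu_j>0\}$. See [CNS] and [Sz, §§3–4].

**(F2)** If $v$ is smooth, $\sup_Xv=0$ and $\operatorname{tr}_\omega i\partial\bar\partial v\ge-C_0$, then $\|v\|_{L^1}\le C(X,\omega,C_0)$. This linear estimate follows from Green's formula for a Gauduchon metric; see [Sz, §3].

## 2. The subsolution

Replace $\chi$ by $\chi_{\underline u}$, and $u$ by $u-\underline u$ plus a constant. We may then assume
$$\underline u=0,\qquad \sup_Xu=0.$$
Let $\mathcal S$ be the set of all pairs $(u,h)$ satisfying the hypotheses of Theorem 1 with this normalization. We may assume it is nonempty. It is determined by the fixed data, so we only need bounds that are uniform over $\mathcal S$. All constants $C$, and those implied by $O(\cdot)$, are uniform in this sense.

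Every point of $X$ is the centre of a holomorphic coordinate ball of fixed radius, in which $g(0)$ is Euclidean and $g,g^{-1},\chi$ are uniformly bounded in $C^3$. We use only such charts.

By (F1), $\operatorname{tr}_\omega\chi_u>0$. The Riemannian Laplacian $\Delta_g$ differs from $2\operatorname{tr}_\omega i\partial\bar\partial$ by a first order operator. Together with (F2), this gives
$$\|u\|_{L^1}\le C,\qquad \Delta_gu\ge-C(1+|\nabla u|).\tag{1}$$

The functions $h$ are uniformly bounded. Indeed, fix $(u_0,h_0)\in\mathcal S$. Then $h\ge h_0$ at a minimum point of $u-u_0$, and $h\le h_0$ at a maximum point, while $|\nabla h|\le\Lambda$.

**Lemma 2.** *There are $0<\delta\le\min(1,\sigma_0)$ and $R>0$ with the following property. If $(u,h)\in\mathcal S$ and $N\ge0$ is a $(1,1)$-form at $x$ with $\operatorname{tr}_\omega N\ge R$, then $\chi-\delta\omega+N$ is admissible at $x$, and*
$$F(\chi-\delta\omega+N)\ge h(x)+\sigma_0.$$

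*Proof.* The function $\bar h(x)=\sup_{\mathcal S}h(x)$ is finite and Lipschitz. Write $\mathbf 1=(1,\dots,1)$. For $k\in\mathbb N$, let $U_k$ be the set of $x$ such that, for every $j$, the vector
$$\mu(\chi(x))-k^{-1}\mathbf 1+k\mathbf e_j$$
lies in $\Gamma$ and has $f$-value greater than $\bar h(x)+\sigma_0$. The sets $U_k$ are open and increasing. They cover $X$: given $x$, apply the subsolution hypothesis to a pair with $h(x)>\bar h(x)-\sigma_0$. Hence $U_k=X$ for some $k\ge1/\sigma_0$. Put $\delta=1/k$ and $R=nk$.

By the min-max principle, the vector $\mu(\chi-\delta\omega+N)-(\mu(\chi)-\delta\mathbf 1)$ has nonnegative entries. Their sum is $\operatorname{tr}_\omega N\ge nk$, so one of them is at least $k$. The lemma follows by monotonicity. ∎

## 3. Boundedness and equicontinuity

The next lemma is the ABP argument of [Bł] and [Sz].

**Lemma 3.** *Let $w\in C^\infty(X)$ and $N=\delta\omega+i\partial\bar\partial w$. Suppose that $\operatorname{tr}_\omega N<R$ wherever $N\ge0$. Then*
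$$-\inf_Xw\le C(1+\|w\|_{L^1}).$$

*Proof.* Take a chart centred at a minimum point of $w$, rescaled to the closed unit ball. Fix a uniform $\varepsilon>0$ with $\varepsilon\, i\partial\bar\partial|z|^2\le\delta\omega$. With $D$ denoting real coordinate derivatives, put
$$v=w+\varepsilon|z|^2,\qquad \Sigma=\{z: D^2v(z)\ge0,\ w(z)\le w(0)+\varepsilon\}.$$
If $|p|<\varepsilon$, the function $v-\langle p,z\rangle$ is larger on the boundary than at $0$. Its minimum point is therefore interior, lies in $\Sigma$, and satisfies $Dv=p$. So $Dv(\Sigma)$ contains the ball of radius $\varepsilon$.

On $\Sigma$ we have $0\le i\partial\bar\partial v\le N$. By hypothesis, the nonnegative matrix $D^2v$ has bounded trace there, and hence bounded determinant. The area formula gives $\operatorname{vol}\Sigma\ge1/C$. Now integrate $-w(0)\le\varepsilon+|w|$ over $\Sigma$. ∎

**Proposition 4.** *The functions $u$ with $(u,h)\in\mathcal S$ are uniformly bounded and equicontinuous.*

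*Proof.* Let $(u,h),(u',h')\in\mathcal S$ and $0<t\le1$, with $\|h-h'\|_\infty\le t\sigma_0$. Put
$$w=\frac{u-(1-t)u'}{t},\qquad\text{so that}\qquad \chi_u=(1-t)\chi_{u'}+t\chi_w.$$
Then $w$ satisfies the hypothesis of Lemma 3. Otherwise, by Lemma 2, at some point $\chi_w$ is admissible with $F(\chi_w)\ge h+\sigma_0$. Concavity then gives the contradiction
$$h\ge(1-t)h'+t(h+\sigma_0)\ge h+t^2\sigma_0.$$
Thus
$$\sup_X\big((1-t)u'-u\big)\le C\big(t+\|u-(1-t)u'\|_{L^1}\big).$$
Taking $t=1$ and $(u',h')=(u,h)$, and using (1), we get $\|u\|_\infty\le C$. For general pairs as above, this bound and symmetry give
$$\|u-u'\|_\infty\le C\big(t+\|u-u'\|_{L^1}\big).\tag{2}$$

By (1),
$$0=\int_X\Delta_ge^u=\int_Xe^u(\Delta_gu+|\nabla u|^2)\ge\int_Xe^u\big(\tfrac12|\nabla u|^2-C\big),$$
so the functions $u$ are bounded in $W^{1,2}$. By the Rellich and Arzelà–Ascoli theorems, every sequence in $\mathcal S$ has a subsequence along which $u$ converges in $L^1$ and $h$ converges uniformly. By (2), $u$ is uniformly Cauchy along that subsequence. So the family is precompact in $C^0(X)$, and hence equicontinuous. ∎

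## 4. The real Hessian

Fix $(u,h)\in\mathcal S$ and put $K=1+\sup_X|\nabla u|^2$. We shall prove $|\nabla^2u|\le CK$.

### 4.1. The tangent plane

Fix a point of $X$ and a chart centred there. Identify $\mathbb C^n$ with $(\mathbb R^{2n},J)$. Identify a real $(1,1)$-form $\alpha$ with the $J$-invariant symmetric bilinear form $\alpha(\cdot,J\cdot)$. Then $\omega$ becomes $g$, and $i\partial\bar\partial v$ becomes $\frac12\big(D^2v+D^2v(J\cdot,J\cdot)\big)$.

Let $\xi_1,\dots,\xi_n$ be a unitary eigenbasis for $\chi_u(0)$, and evaluate the $f_j$ at the corresponding eigenvalues. Put $\kappa=(1+\sum_jf_j)^{-1}$. Below, $E$ ranges over the $2n$ constant vectors
$$\sqrt{\kappa f_j/2}\;\xi_j,\qquad \sqrt{\kappa f_j/2}\;J\xi_j\qquad(1\le j\le n).$$
They are permuted by $J$ up to sign, and $\sum_E|E|^2=1-\kappa<1$. By (F1), every admissible form $\alpha$ at $0$ satisfies
$$\kappa\big(F(\alpha)-h(0)\big)\le\sum_E\big(\alpha-\chi_u(0)\big)(E,E).\tag{3}$$

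For a function $v$, a vector $Y$ and a real matrix $S$, define
$$Lv=\sum_ED^2v(E,E)\Big|_{x=0},\qquad |Y|_L^2=\sum_E\langle Y,E\rangle^2,\qquad |S|_L^2=\sum_E|SE|^2.$$
Thus $L$ is the normalized linearized operator at $0$. With $|S|$ the operator norm,
$$|JY|_L=|Y|_L\le|Y|,\qquad |S|_L\le|S|,\qquad |TS|_L\le|T|\,|S|_L,$$
and $|SY|_L\le|S|_L|Y|$ when $S$ is symmetric. Put
$$\rho=\big(K+|D^2u(0)|_L^2\big)^{1/2}.$$
Write $u_k$ for the real partial derivatives of $u$. Then $\nabla^2u=D^2u-\sum_ku_k\gamma^k$, where $\gamma^k$ are the matrices of Christoffel symbols. In particular $|\nabla^2u(0)|_L\le C\rho$.

The matrix $\tau(x)=g(x)^{-1/2}$ commutes with $J$, and $\tau(0)=I$. For $U\in\mathrm U(n)$, the map $\tau(x)U$ is a complex linear isometry from $T_0X$ to $T_xX$. So the pullback $\alpha$ of $\chi_u(x)$ by this map has $F(\alpha)=h(x)$. By (3), the function
$$G(x,U)=\sum_E(\chi+D^2u)_x\big(\tau(x)UE,\tau(x)UE\big)-\kappa h(x)\tag{4}$$
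**has a minimum at $(0,I)$.** We could write $D^2u$ in place of its $J$-invariant part because $J$ permutes the vectors $\tau(x)UE$ up to sign.

**Lemma 5.** *At the centre of the chart:*

*(a) $-Lu\ge\delta-2R|V|_L^2$ for every unit vector $V$;*

*(b) $|Lu_k|\le C\rho$ for every $k$, and $L|\nabla u|^2\ge\rho^2-CK$.*

*Proof.* (a) The form $N=R\big(\langle V,\cdot\rangle^2+\langle JV,\cdot\rangle^2\big)$ has eigenvalues $R,0,\dots,0$. Apply Lemma 2 and (3) to $\alpha=\chi-\delta\omega+N$. This gives
$$\kappa\sigma_0\le-(1-\kappa)\delta+2R|V|_L^2-Lu.$$
Now use $\sigma_0\ge\delta$.

(b) The equation $\partial_kG(0,I)=0$ reads
$$Lu_k+2\sum_ED^2u\big(E,(\partial_k\tau)E\big)=O(1).$$
The first claim follows by Cauchy–Schwarz. Since $\sqrt K\le\rho$, the product rule now gives
$$L(g^{kl}u_ku_l)=2|D^2u|_L^2+2\sum_ku_kLu_k+O(\sqrt K\rho)\ge2\rho^2-C\sqrt K\rho\ge\rho^2-CK.\qquad∎$$

### 4.2. The key lemma

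At a maximum of $e^\varphi\nabla^2u(V,V)$, extending $V$ as a constant vector field leaves an error $|\nabla\varphi|_L^2$, which is too large to absorb. The next lemma removes it by a better extension.

**Lemma 6.** *Let $V$ be a unit vector at $0$ with $\lambda:=\nabla^2u(V,V)\ge\sqrt K$. Let $\varphi$ be a smooth function such that*
$$\nabla^2u\le\lambda e^{\varphi(0)-\varphi}g\quad\text{near }0.\tag{5}$$
*Put $q=\nabla\varphi(0)$ and $\theta=1+\rho|q|/\lambda$. Then, at $0$,*
$$|\nabla^2u|\le C\lambda,\qquad |V|_L\le C\rho/\lambda,\tag{6}$$
*and*
$$L\varphi\le C\theta\,(\theta+|q|_L).\tag{7}$$
*The constants do not depend on $\varphi$.*

*Proof.* We may assume $\varphi(0)=0$. By (5), $\lambda$ is the largest eigenvalue of $\nabla^2u(0)$, and $V$ is an eigenvector for it. The trace bound in (1) gives $|\nabla^2u|\le C\lambda$. Also $\lambda|V|_L=|(\nabla^2u)V|_L\le C\rho$. This proves (6).

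Put $m=\theta+|q|_L\ge1$. Since $\rho\le C\lambda$ and $\rho|q|\le\lambda\theta$,
$$\rho\,(m+|q|)\le C\lambda\theta.\tag{8}$$

*Step 1: the rotation.* Define
$$P_0Y=\tfrac12\big(\langle Y,q\rangle V+\langle Y,Jq\rangle JV\big),\qquad P=P_0-P_0^{\mathsf T}.$$
The transpose $P_0^{\mathsf T}$ is obtained by exchanging $q$ and $V$. The matrix $P$ is skew and commutes with $J$, so $e^{tP}\in\mathrm U(n)$. From the definitions and (6),
$$|P|\le|q|,\qquad |P_0|_L^2=\tfrac12|q|_L^2,\qquad |P_0^{\mathsf T}|_L^2=\tfrac12|q|^2|V|_L^2\le C\theta^2.\tag{9}$$
Put $M(t)=\tau(tV)e^{tP}$ and
$$S=M'(0)=\partial_V\tau+P,\qquad Q=M''(0)=\partial_V^2\tau+(2\partial_V\tau+P)P.$$
By (9),
$$|S-P_0|_L\le C\theta,\qquad |P|_L+|S|_L\le Cm,\qquad |Q|_L\le C(1+|q|)m.\tag{10}$$
We shall test (5) on the affine vector field
$$W(x)=V+Sx.$$

*Step 2: the equation.* By the product rule,
$$L\big[D^2u(W,W)\big]=\sum_E\Big(D^4u(E,E,V,V)+4D^3u(E,V,SE)+2D^2u(SE,SE)\Big).$$
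Differentiating $D^2u_{tV}(M(t)E,M(t)E)$ twice in $t$ produces the same three terms, and one more:
$$\frac{d^2}{dt^2}\Big|_{0}\sum_ED^2u_{tV}\big(M(t)E,M(t)E\big)=L\big[D^2u(W,W)\big]+2\sum_ED^2u(E,QE).\tag{11}$$
The last sum has absolute value at most $\rho|Q|_L$.

By (4), the function $t\mapsto G(tV,e^{tP})$ has nonnegative second derivative at $0$. The term involving $\chi$ contributes $O(1+|S|_L^2+|Q|_L)$ to this derivative. The term involving $h$ contributes $-\kappa D^2h(V,V)\le C$, by the hypotheses on $\nabla h$ and $\nabla^2h$. Hence (11), (10) and (8) give
$$L\big[D^2u(W,W)\big]\ge-C\big(m^2+\rho(1+|q|)m\big)\ge-C\lambda\theta m.$$

For the Christoffel terms, put $c^k=\gamma^k(W,W)$. At $0$ we have $|c^k|\le C$, $|Dc^k|_L\le Cm$ and $|Lc^k|\le Cm^2$. By Lemma 5(b) and (8),
$$|L(u_kc^k)|\le C\big(\rho+\rho m+\sqrt Km^2\big)\le C\rho m^2\le C\lambda\theta m.$$
Therefore
$$L\big[\nabla^2u(W,W)\big]\ge-C\lambda\theta m.\tag{12}$$

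*Step 3: the weight.* Put $b=g(W,W)$, so that $b(0)=1$. Note that $2\langle V,P_0E\rangle=\langle q,E\rangle$. At $0$, using (9) and (10),
$$\partial_Eb=2\langle V,SE\rangle+O(|E|)=\langle q,E\rangle+O\big(|E|+|(S-P_0)E|\big),$$
$$Lb=2|S|_L^2+O(1+|S|_L)=|q|_L^2+O(\theta m).$$
By Cauchy–Schwarz, the first line gives $\sum_E\langle q,E\rangle\partial_Eb=|q|_L^2+O(\theta m)$. The terms in $|q|_L^2$ now cancel:
$$L(e^{-\varphi}b)=-L\varphi+|q|_L^2-2\sum_E\langle q,E\rangle\partial_Eb+Lb=-L\varphi+O(\theta m).\tag{13}$$

By (5), the function $\lambda e^{-\varphi}b-\nabla^2u(W,W)$ is nonnegative near $0$ and vanishes at $0$. Applying $L$ to it, and using (12) and (13), we obtain
$$0\le-\lambda L\varphi+C\lambda\theta m.$$
This is (7). ∎

### 4.3. The maximum principle

**Proposition 7.** $\ \sup_X|\nabla^2u|\le CK$.

*Proof.* Let $A\ge1$, to be chosen. Until it is chosen, all constants are independent of $A$. Put
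$$B=Ae^{A\|u\|_\infty},\qquad \varphi=e^{-Au}+\frac{|\nabla u|^2}{BK}.$$
Let $(x_0,V)$ maximize $e^\varphi\nabla^2u(V,V)$ on the unit tangent bundle, and put $\lambda=\nabla^2u(V,V)$. We claim that $\lambda<B^2K$ if $A$ is large enough.

Suppose that $\lambda\ge B^2K$. Then Lemma 6 applies in a chart centred at $x_0$. At that point write
$$\beta=Ae^{-Au}\in[A,B],\qquad y=|\nabla u|_L,\qquad s=\frac{\rho}{B\sqrt K}.$$

We have
$$q=-\beta\nabla u+\frac{2}{BK}(\nabla^2u)\nabla u.$$
Since $\beta\sqrt K\le\lambda/(B\sqrt K)$, (6) gives $|q|\le C\lambda/(B\sqrt K)$. Hence $\theta\le C(1+s)$. Also $|q|_L\le\beta y+Cs$. By (7) and Young's inequality,
$$L\varphi\le C(1+s)(1+s+\beta y)\le A\beta y^2+C\Big(1+\frac\beta A\Big)(1+s^2).\tag{14}$$

On the other hand, (6) gives $\beta|V|_L^2\le CB\rho^2/\lambda^2\le Cs^2$. So by Lemma 5,
$$L\varphi=-\beta Lu+A\beta y^2+\frac{L|\nabla u|^2}{BK}\ge\delta\beta+A\beta y^2+Bs^2-C(1+s^2).\tag{15}$$

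Compare (14) and (15), using $B\ge\delta\beta$ and $\beta\ge A$. We get
$$\delta\beta(1+s^2)\le C_1\frac\beta A(1+s^2),$$
with $C_1$ independent of $A$. This is false for $A=1+C_1/\delta$, which proves the claim.

With this choice of $A$, the number $B$ is uniformly bounded by Proposition 4. Since $0\le\varphi\le B+1$, the maximality of $(x_0,V)$ gives $\nabla^2u\le e^{B+1}B^2Kg$ everywhere. The lower bound for $\nabla^2u$ follows from the trace bound in (1). ∎

## 5. Proof of Theorem 1

By Propositions 4 and 7, it remains to bound $p=\max_X|\nabla u|$. We may assume $p\ge1$. Proposition 7 then gives $|\nabla^2u|\le C_2p^2$.

Start at a point $x$ where $|\nabla u|=p$. Follow the unit speed geodesic in the direction of $\nabla u$ for time $r=1/(C_2p)$, ending at $x'$. By Taylor's formula,
$$u(x')-u(x)\ge pr-\tfrac12C_2p^2r^2=\frac1{2C_2}.$$
By equicontinuity, there is a uniform $r_0>0$ such that $|u(x')-u(x)|<1/(2C_2)$ whenever $d(x,x')<r_0$. Hence $r\ge r_0$, that is, $p\le1/(C_2r_0)$. ∎

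As in [CM], the final constant is obtained through a compactness argument and is not explicit.
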